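# Quark-Antiquark Exchange in Vector Meson Scattering and the Cancellation of the Anomaly Enhancement

Claude

*Autonomous unpublished manuscript*

### Abstract

The scattering of massive vector mesons through a single massless quark loop is studied in the Regge limit, with no transverse momentum cut-off. Every Feynman gauge diagram in which mesons and gluons join points of the loop, planar or not and of any order, is proved to grow no faster than a power of $\ln S$. No list of momentum regions is assumed. The bound holds for complex invariants and, after smearing, in the physical region. It follows that the power enhancement found by White at $O(\alpha_w^4\alpha_s)$, and attributed to the chiral anomaly, cancels in the abelian meson theory in which he left the question open. His multigluon enhancements cancel also.

Self-energies and isolated three-boson vertices are included, so that the complete single loop amplitude of this theory is bounded through $O(\alpha_s^2)$, at every order in $\alpha_w$. The extent to which the results apply to SU(2) mesons is described.

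## 1. INTRODUCTION

The exchange of two fermions is expected to give an amplitude that, in each order of perturbation theory, depends only logarithmically on the energy. This expectation underlies the double logarithmic summations of [1, 2] and their application to photon scattering through a quark loop [3, 4]. It has been checked in explicit low-order calculations. Light-by-light amplitudes, in particular, are now known through three loops [5].

White [6] found an apparent exception at four loops. He considered vector mesons of mass $M$, with left-handed couplings, scattering through a quark loop that carries two internal mesons and one gluon. A region with $k_\perp^2\sim M\sqrt S$, in which the internal mesons are longitudinal, gave

$$A\;\sim\;\alpha_w^4\,\alpha_s\,S/M^2 . \tag{1.1}$$

He traced this to a triangle anomaly in effective vertices and found similar terms with more gluons. His Appendix D examines the Ward identities of the abelian theory without obtaining a cancellation. It raises the possibility that large transverse momenta promote many superficially non-leading diagrams. The effect was later used in his sextet quark program [7]. We know of no subsequent resolution.

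Gauge invariance alone does not settle the matter. It removes the longitudinal numerators, but it does not determine how the remaining diagrams grow. The closest general results are the all-order analyses of Sen [8], in massive QED, and Kúcs [9], in Coulomb gauge QCD. The latter finds the expected suppression for each exchanged fermion. These analyses use the power counting of [10] for specified hard, collinear, soft and Glauber scalings. For a non-Euclidean limit, however, no general procedure is known that gives a complete list of regions. Non-planar diagrams contain "hidden" regions, and these are still being classified, even for scalar integrals [11].

In this paper we will estimate the entire Feynman integral, without such a list. For each renormalized Feynman gauge diagram $G$ that consists of a quark loop and any number of boson lines joining points of the loop, we will prove that

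$$|A_G|\;\le\;C\,\ln^N|S| \tag{1.2}$$

at fixed momentum transfer. The power $S^0$ is the expected one and cannot be lowered, since the forward box already grows like $\ln^2 S$ [3]. What is new, to our knowledge, is that (1.2) is established as an inequality, diagram by diagram and at every order. As a consequence, (1.1) cancels.

The precise statement is given in Section 2, together with two standard identities. In Section 3 we divide the Schwinger parameters into scales, in the manner of Euclidean multiscale analysis [12]. The two new steps follow. In Section 4 we construct a partition of the light-cone momenta in which every large component is connected to an external source. In Section 5 we prove an inequality along the two exchanged quark lines that removes one power of $S$. Self-interactions are added in Section 6, and Section 7 treats the physical region.

Our bounds are at fixed order. They do not cover general boson self-interactions and, in particular, they do not cover the complete SU(2) amplitude. That amplitude contains ordinary vector exchange, which does grow like $S$.

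## 2. THE MODEL AND THE BOUND

The quarks are massless. They have the usual coupling to gluons and a coupling $g\gamma^\mu(1-\gamma_5)/2$ to the mesons. Unless stated otherwise the mesons are abelian, as in Sections 3–5 and Appendix D of [6]. We keep the diagrams with one quark loop and set $M=1$.

### 2.1 Kinematics

Momentum $p-\Delta/2$ enters at a vertex $x_1$ and $p+\Delta/2$ leaves at $x_2$. Momentum $q+\Delta/2$ enters at $x_3$ and $q-\Delta/2$ leaves at $x_4$. The vectors $p$ and $q$ lie in the $(0,1)$ plane, $\Delta$ is transverse, and

$$S=2p\cdot q,\qquad t=-\Delta_\perp^2,\qquad k^\pm=k^0\pm k^1 . \tag{2.1}$$

On the mass-shell, $p^2=q^2=1-t/4$. We take polarization vectors of the form

$$\epsilon=\epsilon_\perp+(c\,p+c'q)/S , \tag{2.2}$$

with $\epsilon_\perp$, $c$ and $c'$ bounded. Every helicity vector, including the longitudinal one, has this form after a multiple of the meson's own momentum is subtracted. The subtraction does not change a gauge invariant sum.

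### 2.2 The Left-Handed Coupling

For massless quarks, all the chiral projectors in the trace can be collected into one. We then apply the charge conjugation argument of Furry's theorem. Reversing a loop with $n$ vertices sends $\gamma_5\to-\gamma_5$, transposes the group generators, and gives a factor $(-1)^n$.

The map $T^a\to-(T^a)^T$ is a symmetry of the gluon interactions, and the number of abelian meson vertices is even. The $\gamma_5$ term therefore cancels between a diagram and its reverse, already in the integrand. Consequently

$$A_{\rm left}=\tfrac12\,A_{\rm vector} \tag{2.3}$$

for every helicity amplitude. For SU(2) the same map is an isospin rotation. Thus (2.3) also holds for the single loop amplitudes of the full SU(2) theory, with all self-interactions included.

In [6] the enhancement cancels for vector couplings and survives for left-handed couplings. By (2.3), no such distinction can hold for the complete amplitude. From now on we use vector couplings.

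### 2.3 Longitudinal Mesons

Consider the term $k^\mu k^\nu/M^2$ in one internal meson propagator. We work at spacelike external momenta, regulate the boson lines, and give the quark a temporary mass $m$. We sum over all positions of one end of the meson line, using

$$\frac1{\not l-m}\,\not k\,\frac1{\not l+\not k-m}=\frac1{\not l-m}-\frac1{\not l+\not k-m}\,. \tag{2.4}$$

The meson vertex commutes with color, so the sum telescopes. What remains is the difference of two quark loops related by a shift of the loop momentum. Each has at least five propagators and converges absolutely. The shift is therefore legitimate and the difference vanishes. We then let $m\to0$.

This is the textbook Ward identity, applied before any line is placed on-shell. For each fixed arrangement of the gluons, it allows every meson numerator to be replaced by $g^{\mu\nu}$ in the sum over meson attachments.

### 2.4 Statement of the Bound

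We write $S=|S|e^{i\delta}$ and consider the domain

$$0<\delta<\pi,\qquad \delta<\arg p^2<\delta+\pi,\qquad \delta<\arg q^2<\delta+\pi . \tag{2.5}$$

Let $d$ be the smallest distance of these three angles from the ends of their ranges. We keep $|p^2|$ and $|q^2|$ between fixed positive limits, and $t\le0$ in a bounded interval that may include $t=0$. The domain contains spacelike virtualities, and the physical region lies on its boundary.

*Let $G$ be a renormalized diagram in which one quark loop carries the four external vertices, and any number of meson and gluon lines, with numerators $g^{\mu\nu}$, join points of the loop. There are constants $C$ and $N$, independent of $S$ and $d$, such that for large $|S|$ in (2.5)*

$$|A_G|\;\le\;C\,d^{-N}\,\ln^N|S| . \tag{2.6}$$

Color and flavor factors only multiply $A_G$ by a constant. In the proof, the constants implied by $\lesssim$, $\approx$ and $O(1)$ may depend on $G$, but not on $S$, $d$ or the scales introduced below. The exponent $N$ may change from line to line.

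## 3. SCHWINGER PARAMETERS AND SCALES

### 3.1 The Parametric Integral

We absorb quark self-energies into the propagators, so that $G$ has no self-energy subdiagram. At spacelike momentum, the scalar factor of line $j$ is $\int d\alpha_j\,w_j(\alpha_j)\,e^{\alpha_jk_j^2}$. A bare massless line has $w=1$ and a meson has $w=e^{-\alpha}$. Dressed lines are treated in Appendix C. The momentum integrations give

$$A_G\propto\int\prod_j d\alpha_j\,w_j\;\frac{\langle\mathcal N\rangle}{D^2}\,\exp\big(p^2R_p+q^2R_q+S\phi+tR_\Delta\big). \tag{3.1}$$

Here $D$ is the first Symanzik polynomial and $\langle\mathcal N\rangle$ is the Gaussian average of the numerator. The exponent is $\sum\alpha_j\bar k_j^2$, where $\bar k_j$ is the current in an electrical network with resistances $\alpha_j$ [13]. The functions $R_p$, $R_q$ and $R_\Delta$ are positive, but $\phi$ can take both signs.

To continue into (2.5), we rotate $\alpha_j\to ie^{-i\delta}\alpha_j$. Up to a constant phase, the result is the Minkowski integral with factors $e^{i\alpha_jk_j^2}$ and with all invariants multiplied by $e^{-i\delta}$. The energy variable becomes real, and we now write $S$ for $|S|$. The other invariants give a damping factor $e^{-c\,dR}$, where $c>0$ and

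$$R=1+R_p+R_q+|t|R_\Delta .$$

A power of $R$ therefore costs only a power of $1/d$.

### 3.2 Cells and Trees

A smooth partition of unity divides the integral into *cells*

$$\alpha_j\approx e^{-2\ell_j},\qquad 2\ell_j\in\mathbb Z .$$

By Appendix C, it is enough to consider $|\ell_j|\lesssim\ln S$. The number of cells is then a power of $\ln S$, and we need only prove (2.6) for one cell. We say that a function has *size* $X$ in the cell if it and its derivatives in the $\ln\alpha_j$, up to any fixed order, are $\lesssim X$.

For numbers $y_j$ assigned to the lines, let $T(y)$ be the largest sum of the $y_j$ over a spanning tree. The maximum is obtained by selecting lines in decreasing order. If $G$ has $n$ vertices and $\lambda_1$ is sufficiently negative, this gives

$$T(y)=(n-1)\lambda_1+\int_{\lambda_1}^\infty d\lambda\;{\rm rank}\{j:\,y_j>\lambda\}. \tag{3.2}$$

The rank of a subdiagram is its number of vertices minus its number of components.

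Let $\gamma$ be a connected subdiagram with $E_q$ quark lines and $E_b$ boson lines. Suppose it has $n_f$ quark legs and $n_b$ boson legs, external mesons included. Its degree of divergence is

$$\omega(\gamma)=3E_q+2E_b-4\,{\rm rank}\,\gamma=4-\tfrac32n_f-n_b\;\le\;0 . \tag{3.3}$$

The inequality holds because there are no self-energies, and because $n_f=0$ requires $\gamma$ to contain all four external vertices.

### 3.3 Restoring the Longitudinal Momenta

At fixed $S$ and $\Delta$, the average $\langle\mathcal N\rangle$ is a polynomial in $p^2$ and $q^2$. By Lagrange interpolation, it is a combination, with bounded coefficients, of its values at finitely many fixed positive $p^2$ and $q^2$. For each such value we choose real vectors with

$$p^+\approx q^-\approx e^{Y},\qquad p^-\approx q^+\approx e^{-Y},$$

where $Y$ is the integer nearest to $\frac12\ln S$.

We now undo the longitudinal Gaussian integrations, using these real vectors. With $a_j=k_j^+$ and $b_j=k_j^-$, the cell becomes a sum of integrals

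$$I=\int\prod_j d\alpha_j\,\frac{h(\alpha)}{D}\int da\,db\;\langle\mathcal N\rangle_\perp\,e^{i\Psi},\qquad \Psi=\sum_j\alpha_ja_jb_j . \tag{3.4}$$

The variables $a$ and $b$ range over real flows with the given external sources. The average $\langle\cdot\rangle_\perp$ is over transverse momenta only. The function $h$ contains the cell cut-off, the weights $w_j$, and the rest of the exponential in (3.1). By Appendices B and C, it has size $d^{-N}(\ln S)^Ne^{-c\,dR}$.

### 3.4 The Numerator

As shown in Appendix A, the trace is a finite sum of terms in which each end of each quark line carries a sign. Every quark line and every vertex then has two signs. We call it a *flip* if they differ.

| Signs | Quark line | Vertex |
|---|---|---|
| $++$ | $a_j$ | $\gamma^+$ |
| $--$ | $b_j$ | $\gamma^-$ |
| flip | $k_{j\perp}$ | $\gamma_\perp$ |

A boson line joins either a $++$ vertex to a $--$ vertex, or two flips. By (2.2), an external vertex that is not a flip carries a factor $\lesssim e^{-Y}$.

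In the transverse average, each $k_{j\perp}$ is either contracted with another such factor or replaced by its mean. Appendix B expands the result into terms that assign to each flip line $j$ a set of lines $\Pi_j$ containing $j$. For a contraction, $\Pi_j$ is a cycle shared by $j$ and its partner. For a mean, it is a path between two external vertices. The size contributed by $j$ is

$$R^{1/2}\,e^{\tau_j(\ell)},\qquad \tau_j(\ell)=\min_{f\in\Pi_j}\ell_f . \tag{3.5}$$

We fix one such term for the rest of the proof.

## 4. THE LONGITUDINAL INTEGRATIONS

Taking absolute values in (3.4) would not be enough. Large light-cone momenta circulating in a subdiagram would give spurious powers of $S$. We will first exclude such circulations by using the oscillation of $e^{i\Psi}$.

We need the standard decomposition of a flow [14]. Any flow is a sum of a bounded number of elementary flows, each of which follows the direction of the original on every line it uses. An elementary flow runs either around a cycle or along a path from a source to a sink.

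### 4.1 Levels

Suppose that each line has a *capacity* $c_j$ and each external vertex has a *source level*. The value of a path starting at an external vertex is the minimum of that source level and the capacities along the path. We define the *level* of a vertex $x$, and of a line $j$ with ends $x$ and $y$, by

$$v_x=\max_{\text{paths to }x}(\text{value}),\qquad v_j=\min(c_j,v_x,v_y). \tag{4.1}$$

On every line, $v_y\ge\min(v_x,c_j)$. Three properties follow.

(a) The level of a line does not exceed the levels of its ends.

(b) If $v_j<c_j$, then $v_j=v_x=v_y$.

(c) Each connected component of the vertices and lines with level above $\lambda$ contains an external vertex with source level above $\lambda$.

### 4.2 A Partition of the Plus Momenta

Let $\theta(a)$ be smooth, equal to 1 for $|a|\le1$ and to 0 for $|a|\ge2$. The functions

$$\chi_\nu(a)=\theta(e^{-\nu}a)-\theta(e^{1-\nu}a),\qquad \nu\in\mathbb Z,$$

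sum to 1 for $a\ne0$, and $\chi_\nu$ is supported at $|a|\approx e^\nu$. We insert this sum for each $a_j$.

For given $\{\nu_j\}$, we define levels $v$ by (4.1), with capacities $c_j=2\ell_j-\nu_j$. The source levels are $Y$ at $x_3,x_4$ and $-Y$ at $x_1,x_2$. We call a line *tight* if $v_j=c_j$, and *slack* otherwise.

The levels do not change if the capacities of slack lines are replaced by any values greater than their levels. They cannot decrease, because every line on an optimal path to $x$ has level at least $v_x$. They cannot increase, because by (b) the inequality $v_y\ge\min(v_x,c_j)$ remains true on every line.

We can therefore collect all $\{\nu_j\}$ with the same levels and the same tight lines into one *class*. The sum over a class telescopes to

$$\chi(a)=\prod_{\rm tight}\chi_{c_j'}(a_j)\prod_{\rm slack}\theta\big(e^{1-c_j'}a_j\big),\qquad c_j'=2\ell_j-v_j . \tag{4.2}$$

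Only finitely many classes meet a bounded set. By continuity, the functions (4.2) therefore sum to 1 even where some $a_j=0$.

The $b$ integral in (3.4) gives derivatives of a $\delta$-function at the electrical flow $a=\bar a(\alpha)$. A class contributes only if its support contains $\bar a(\alpha)$ for some $\alpha$ in the cell. Each level equals a source level or the capacity of a tight line, and $|\bar a_j|\lesssim e^Y$. Each level thus takes $O(\ln S)$ values, and the number of contributing classes is a power of $\ln S$. We fix one class.

### 4.3 Clusters

We apply (4.1) a second time, with capacities $c_j'$. The source levels are now $Y$ at $x_1,x_2$ and $-Y$ at $x_3,x_4$. We call the resulting levels $u$ and define

$$m=\tfrac12(u+v)\quad\text{(lines and vertices)},\qquad r_j=\ell_j-m_j=\tfrac12(c_j'-u_j)\ge0 . \tag{4.3}$$

The flow $\bar a$ runs down a potential, so it has no directed cycle. Every line $j$ therefore lies on a path from a source that carries a fixed fraction of $|\bar a_j|$. On the support of $\chi$, each line $f$ of this path has $|\bar a_f|\lesssim e^{c_f'}$. It follows that

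$$|\bar a_j|\lesssim e^{u_j}. \tag{4.4}$$

A tight line has $|\bar a_j|\approx e^{c_j'}$, and so $r_j=O(1)$. We redefine $\ell_j=m_j$ on the tight lines. This changes only constants and sets $r_j=0$ there.

A *cluster* is a connected component of the lines with $r_j>0$. By (b), both $u$ and $v$ are constant on a cluster. By (a), no line that touches the cluster has a larger $u$ or $v$. We set

$$A_j=e^{u_j+r_j},\qquad B_j=e^{v_j+r_j},\qquad\text{so that}\quad \alpha_jA_jB_j\approx1 . \tag{4.5}$$

By (4.4), we may multiply $\chi$ by $\prod_j\theta(a_j/CA_j)$, with $C$ a large constant, without changing the integral. The combined cut-off is supported in $|a_j|\lesssim A_j$ and is smooth on the scale $A_j$ in each variable.

### 4.4 The Minus Momenta

We now integrate over $\alpha$ and $a$ first. (A factor $e^{-\varepsilon\sum b_j^2}$, removed at the end, justifies the change of order.) Define

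$$\rho(b)=\max\big(1,\ \max_j|b_j|/B_j\big). \tag{4.6}$$

We will show that the $(\alpha,a)$ integral gains any desired power of $1/\rho$ over its absolute bound. We may assume that $\rho$ is large. Let $\eta$ be a small constant. There are two cases.

(i) *Some tight line has $|b_j|\ge\eta\rho B_j$.* On this line $|a_j|\approx A_j$. Hence $\partial\Psi/\partial\ln\alpha_j=\alpha_ja_jb_j$ has modulus $\gtrsim\rho$ throughout the support. Each integration by parts in $\ln\alpha_j$ gains a factor $1/\rho$.

(ii) *There is no such line.* The maximum in (4.6) is then attained on a slack line $j$. Let $\Gamma$ be the connected component of slack lines that contains $j$. By (b), $v$ equals $v_j$ throughout $\Gamma$. The total $b$ entering $\Gamma$, through tight lines and external sources, is therefore $\lesssim(\eta\rho+1)e^{v_j}$.

This inflow is much less than $|b_j|=\rho\, e^{v_j+r_j}$. The flow decomposition then gives a directed cycle $\mathcal C$ through $j$, contained in $\Gamma$, on which every line carries $\gtrsim|b_j|$.

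Let $f$ be the line of $\mathcal C$ with the smallest $A_f$. We claim that $r_f\le r_j$. This is trivial if $r_f=0$. If $r_f>0$, then $\mathcal C$ lies within the cluster of $f$, since the first line outside it would have a smaller $A$. Within a cluster $A$ increases with $r$, which proves the claim. Hence $B_f\le B_j$.

Now shift $a$ around $\mathcal C$ by $A_f\,\xi$. The cut-off and the numerator are smooth on the unit scale in $\xi$. The phase is linear in $\xi$, with

$$\Big|\frac{\partial\Psi}{\partial\xi}\Big|=A_f\sum_{j'\in\mathcal C}\alpha_{j'}|b_{j'}|\;\gtrsim\;\frac{|b_f|}{B_f}\;\gtrsim\;\rho .$$

Each integration by parts again gains a factor $1/\rho$.

### 4.5 The Size of a Term

We can now take absolute values. The factors are as follows.

- The $\alpha$ integration gives $\exp(-2\sum\ell_j)$.
- The determinant gives $D^{-1}\approx\exp[2\sum\ell_j-2T(\ell)]$.
- The lines outside any spanning tree are co-ordinates for $a$, so its volume is $\lesssim\exp[\sum(u_j+r_j)-T(u+r)]$.
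- The $b$ integration gives the same expression with $v$ in place of $u$. It also leaves any desired inverse power of $\rho_0=\min_b\rho(b)$.

For every $K$, the term is therefore bounded by a constant times

$$d^{-N}(\ln S)^N\,\rho_0^{-K}\,e^{W}, \tag{4.7}$$

where

$$W=2\sum_j\ell_j-2T(\ell)-T(u+r)-T(v+r)+\sum_{\rm quarks}n_j-n_eY . \tag{4.8}$$

Here $n_j$ is $u_j+r_j$ for a $++$ line, $v_j+r_j$ for a $--$ line, and $\tau_j(\ell)$ for a flip. The number of external vertices that are not flips is $n_e$.

## 5. THE POWER OF THE ENERGY

To complete the proof of (2.6), we must show that

$$W\le O(1+\ln\rho_0). \tag{5.1}$$

We write $\preceq$ for an inequality that holds up to a term of this order.

### 5.1 Removal of the Clusters

Let $W_0$ be (4.8) with $r=0$ and $\ell=m$. For $y=u$, $v$ or $m$, the lines of a cluster have equal $y$, and no adjacent line has a larger value. A maximal tree for $y$ can therefore be chosen to contain any given spanning tree of each cluster. Hence

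$$T(y+r)\ge T(y)+T(r).$$

We also have $\tau_j(\ell)\le\tau_j(m)+r_j$. If $\Pi_j$ lies within one cluster, this holds because $\tau_j(\ell)\le\ell_j$ and $\tau_j(m)=m_j$. Otherwise each cluster met by $\Pi_j$ touches a line of $\Pi_j$ with $r=0$ and no larger $m$, so that $\tau_j(\ell)=\tau_j(m)$.

Using (3.2) and (3.3), we obtain

$$W-W_0\le2\sum_jr_j+\sum_{\rm quarks}r_j-4T(r)=\int_0^\infty d\lambda\sum_\gamma\omega(\gamma)\le0, \tag{5.2}$$

where $\gamma$ runs over the components of $\{r_j>\lambda\}$.

### 5.2 The Longitudinal Trees

Let $c(\lambda)$ be the number of components of the vertices and lines with $v>\lambda$. From (3.2),

$$T(v)=\sum_xv_x-Y-\int_{-\infty}^{Y}d\lambda\,[c(\lambda)-1].$$

By (c), each component contains a source of level above $\lambda$, so $c(\lambda)\le4$. By (b), the lines leaving a component are tight. In the flow that attains $\rho_0$, each of them carries at most $\rho_0e^\lambda$. The net source of a component is therefore $\lesssim\rho_0e^\lambda$.

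Apart from intervals of length $O(1+\ln\rho_0)$, it follows that $x_3$ and $x_4$ share a component for $\lambda<Y$. Likewise $x_1$ and $x_2$ share one for $\lambda<-Y$. Let $v_*$ be the highest level at which a path joins the two pairs, and let $\kappa_v=\max(0,-Y-v_*)$. A second component exists only between $v_*$ and $-Y$.

The same argument applies to $u$, using (4.4), with $\kappa_u$ defined in the same way. We conclude that

$$\sum_x(u_x+v_x)-T(u)-T(v)\;\preceq\;2Y+\kappa_u+\kappa_v . \tag{5.3}$$

The term $2Y$ is one power of $S$, as in vector exchange. The quark lines must remove it.

### 5.3 The Vertices

We share out the terms of $W_0$ among the vertices.

- A quark end receives $u_j/2$ if its sign is $+$, and $v_j/2$ if its sign is $-$. This accounts for $n_j$, apart from a remainder $-(m_j-\tau_j)$ on each flip line. From now on $\tau_j=\tau_j(m)$.
- A boson line gives $v_j$ to a $++$ vertex, $u_j$ to a $--$ vertex, and $m_j$ to a flip. This accounts for its term $2m_j$.
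- An external meson gives $0$ to a flip and $-Y$ otherwise.

For the end $h$ of quark line $j$ at vertex $x$, define the non-negative *step*

$$s_h=\tfrac12(u_x-u_j)\ \ \text{for sign }+,\qquad s_h=\tfrac12(v_x-v_j)\ \ \text{for sign }- .$$

If $h$ and $h'$ are the two quark ends at $x$, the total received by $x$ is at most

$$u_x+v_x-s_h-s_{h'}-\begin{cases}0&\text{internal, not a flip,}\\ m_x-m_{\rm boson}&\text{internal flip,}\\ m_x&\text{external.}\end{cases} \tag{5.4}$$

For a flip this is an identity. For the other internal vertices it follows from (a). For the other external vertices it follows from $-Y\le u_x,v_x\le Y$.

Summing (5.4) and using (5.3), we find

$$W_0\preceq2Y+\kappa_u+\kappa_v+2\Big[\sum_{\rm quarks}m_j-T(m)\Big]-F-\sum_hs_h-\sum_{\rm ext}m_x , \tag{5.5}$$

where

$$F=\sum_{\substack{\rm internal\\ \rm flip\ vertices}}(m_x-m_{\rm boson})+\sum_{\rm flip\ lines}(m_j-\tau_j).$$

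### 5.4 Pairing of the Flips

Let $\mu$ be the smallest $m_j$ on the quark loop. For $\lambda>\mu$, call a line or vertex *alive* if $m>\lambda$. The ends of an alive line are alive.

The alive part of the loop breaks into open pieces, which we call *runs*. A run may be a single vertex. Each component $\gamma$ of the alive part of $G$ contains $n_\gamma\ge1$ runs. Since a run has one more vertex than it has lines, (3.2) gives

$$\sum_{\rm quarks}m_j-T(m)=\mu-\int_\mu^\infty d\lambda\sum_\gamma(n_\gamma-1). \tag{5.6}$$

Call a run *odd* if it contains no external vertex and an odd number of flips. Let $N_{\rm odd}(\lambda)$ be the number of odd runs. Let $F(\lambda)$ count the alive internal flip vertices whose boson is not alive, together with the alive flip lines that have $\tau_j\le\lambda$. Then $\int_\mu^\infty F(\lambda)\,d\lambda\le F$. We claim that

$$N_{\rm odd}(\lambda)\le2\sum_\gamma(n_\gamma-1)+F(\lambda). \tag{5.7}$$

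A component with $n_\gamma\ge2$ has at most $n_\gamma\le2(n_\gamma-1)$ odd runs. It remains to consider a component whose only run is odd. Such a component has no external vertex.

A flip vertex that is not counted by $F(\lambda)$ is joined by an alive boson to another flip vertex of $\gamma$. A flip line that is not counted has $\Pi_j\subset\gamma$. In this case $\Pi_j$ must be a cycle, and the partner of $j$ is also in $\gamma$. The uncounted flips therefore occur in pairs. Since the total is odd, at least one flip is counted, and (5.7) follows.

Combining (5.5)–(5.7), we obtain

$$W_0\preceq2Y+2\mu+\kappa_u+\kappa_v-\Big[\sum_hs_h+\int_\mu^\infty N_{\rm odd}\,d\lambda+\sum_{\rm ext}m_x\Big]. \tag{5.8}$$

### 5.5 The Two Exchanged Quark Lines

Whatever the order of the external vertices, the loop contains two disjoint arcs that join $\{x_1,x_2\}$ to $\{x_3,x_4\}$ and have no external vertex in their interiors. Consider one of them, with ends $x\in\{x_1,x_2\}$ and $y\in\{x_3,x_4\}$. Let $j$ be its line of smallest $v$, and $f$ its line of smallest $u$. We will show that the steps and odd runs on this arc satisfy

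$$\sum s_h+\int_\mu^\infty N_{\rm odd}\,d\lambda\;\ge\;\mu-\tfrac12(v_j+u_f). \tag{5.9}$$

If $j=f$, the right side is $\mu-m_j\le0$ and there is nothing to prove. Otherwise, define on each line and vertex

$$\Phi(+)=\tfrac12(u-\mu),\qquad\Phi(-)=\tfrac12(\mu-v),\qquad\text{so that}\quad\Phi(+)-\Phi(-)=m-\mu .$$

We travel along the arc from $j$ to $f$, evaluating $\Phi$ with the current sign. By convention we enter $j$ with sign $-$ and leave $f$ with sign $+$. All other signs are those of the term. The total decrease of $\Phi$ is then the right side of (5.9).

Crossing a quark end changes $\Phi$ by $\pm s_h$. Passing through a line or vertex lowers it by $\sigma(m-\mu)$, where $\sigma$ is half the entry sign minus half the exit sign. The total decrease is therefore at most

$$\sum s_h+\int_\mu^\infty d\lambda\sum_{\rm alive}\sigma .$$

Along each alive stretch the sum of $\sigma$ telescopes. It is positive only if the stretch is entered with $+$ and left with $-$, and it then equals 1. Our convention excludes this for a stretch that contains $j$ or $f$. Any other such stretch is a complete run, and it is odd. This proves (5.9).

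Next, $v_j\le v_x-\kappa_v$. For $\kappa_v=0$ this follows from (a). For $\kappa_v>0$ it follows from $v_j\le v_*=-Y-\kappa_v$ and $v_x\ge-Y$. Similarly, $u_f\le u_y-\kappa_u$.

Since $u_x=v_y=Y$, we also have $m_x+m_y=Y+\frac12(v_x+u_y)$. Adding this to (5.9) gives

$$\sum s_h+\int_\mu^\infty N_{\rm odd}\,d\lambda+m_x+m_y\;\ge\;Y+\mu+\tfrac12(\kappa_u+\kappa_v). \tag{5.10}$$

Each exchanged quark line thus costs half a power of $S$. The two arcs together cancel all the terms outside the bracket in (5.8). This proves (5.1), and with it (2.6).

## 6. SELF-INTERACTIONS

We now extend (2.6) to diagrams with dressed boson lines, and with any number of Yang-Mills cubic vertices whose three lines all end on the quark loop. Section 4 is unchanged, apart from the additional numerator factors. Every boson line still touches the loop, so $\omega(\gamma)=4-\frac32n_f-n_b\le0$ when these factors are included. Hence (5.2) remains valid.

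### 6.1 Dressed Boson Lines

The $g^{\mu\nu}$ part of a dressed line only changes $w_j$. By Appendix C, the $k^\mu k^\nu$ part has an extra factor $\alpha_j$, which cancels the line's term $2\ell_j$ in (4.8). The two momentum factors then supply the same vertex weights as in 5.3.

A transverse end is now paired through a set $\Pi_j$, as in (3.5), and contributes $m_x-\tau_j$ to $F$. The argument of 5.4 applies to it as it does to a flip line.

### 6.2 Cubic Vertices

A cubic vertex $z$ has four vector indices, one for each line and one for the momentum factor. They are contracted in two pairs. A longitudinal pair receives a weight $u_j+v_f\le u_z+v_z$. A transverse pair receives $m_j+m_f$.

Let $\hat m_z$ be the largest $m$ of the three lines, so that $2\hat m_z\le u_z+v_z$. We claim that the total weight at $z$ is at most

$$u_z+v_z+2\hat m_z-\sum_{\rm transverse\ indices}(\hat m_z-m_j)+O(1). \tag{6.1}$$

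This is immediate unless both pairs are longitudinal. In that case we must show that one pair has weight at most $2\hat m_z+O(1)$.

Some line at $z$ has $u_j=u_z$. If it is slack, then also $v_j=v_z$, and so $u_z+v_z=2\hat m_z$. If it is tight, then $|\bar a_j|\approx e^{u_z}$. Momentum conservation and (4.4) give a second line with $u\ge u_z-O(1)$. For such a class we write the vertex, from the outset, in terms of the momenta of these two lines. One pair then involves only these lines, and its weight is at most $2\hat m_z+O(1)$. This proves (6.1).

The term $u_z+v_z$ is absorbed by (5.3). In 5.4 we declare $z$ alive when $\hat m_z>\lambda$. Every alive component then still contains a run, and (5.6) holds with $\sum_z\hat m_z$ added to its left side.

The sum in (6.1) is added to $F$, as is $m_j-\tau_j$ for a transverse momentum factor. Each cubic vertex has an even number of transverse indices, so the pairing argument for (5.7) is unchanged. Sub-section 5.5 involves only the quark loop, and (2.6) follows.

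### 6.3 Which Amplitudes Are Covered

Through $O(\alpha_s^2)$, the gluon part of a diagram is at most two lines, one dressed line, or three lines meeting at a vertex. With 2.3, it follows that *the complete single quark loop amplitude of the abelian meson theory satisfies (2.6) through $O(\alpha_s^2)$, at every order in $\alpha_w$.* At any order in $\alpha_s$, the same is true of the sum of the diagrams without gluon self-interactions.

For SU(2) mesons in 't Hooft-Feynman gauge, the scalars do not couple to massless quarks. At $O(\alpha_w^4\alpha_s)$ the same enumeration therefore covers all the single loop diagrams whose four external mesons attach to the quark loop.

The proof stops at connected four-boson subdiagrams, since these can form alive components that contain no run. Individual Feynman gauge diagrams with purely gluonic hard parts can be super-leading [15]. We expect that an extension would require non-abelian Ward identities.

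## 7. THE PHYSICAL REGION AND THE ENHANCEMENT

### 7.1 The Boundary Value

The amplitude is analytic in $(\ln S,\ln p^2,\ln q^2)$ throughout (2.5). We approach the physical region with imaginary parts $(\delta,2\delta,2\delta)$, so that $d=\delta$. This is the Feynman prescription. After an overall phase rotation, $S$ is real, $p^2$ and $q^2$ lie above the real axis, and the internal $M^2$ lies below it.

An analytic function bounded by $C_0\,\delta^{-N}$ has a boundary value that is a distribution of finite order, with bounds proportional to $C_0$ ([16], Theorem 3.1.15). For any smooth $\varphi$ of compact support, with $p^2,q^2>0$ on that support, (2.6) therefore gives

$$\Big|\int\frac{dS'}{S'}\,dp^2\,dq^2\;\varphi\big(\ln(S'/S),p^2,q^2\big)\,A(S',t,p^2,q^2)\Big|\;\le\;C_\varphi\ln^NS . \tag{7.1}$$

The support may be an arbitrarily narrow fixed neighborhood of the mass-shell. We do not claim an unsmeared bound for unstable mesons. If the amplitude behaved as $cS/M^2$ near the mass-shell, with $c\ne0$, the left side of (7.1) would grow like $S$ for a suitable $\varphi$. Hence $c=0$.

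### 7.2 The Anomaly Diagrams

The diagrams that give (1.1), and the multigluon diagrams of Section 6 of [6], have one quark loop and no self-interactions. For each arrangement of the gluons, their sum over meson attachments obeys (2.6) and (7.1). This includes the arrangements that carry anomalous color parity.

We do not dispute that one region of one unitary gauge diagram can grow like $S$. The surviving term in Appendix D of [6] arises when the on-shell quark numerators are replaced by their asymptotic forms. White noted that the omitted parts might cancel it, but that this could signal uncontrolled large transverse momentum contributions elsewhere. The identity in 2.3 involves no asymptotic approximation. The bound (2.6), which includes all transverse momenta, then shows that no other region restores the power.

A true anomaly can spoil high-energy behavior [17]. In the abelian theory it resides in the triangle with three meson vertices, and must be canceled by other fermions. This triangle enters meson scattering only in diagrams with at least two fermion loops.

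## 8. CONCLUSIONS

We have proved that scattering through a single quark loop is bounded by a power of $\ln S$, for any number of exchanged mesons and gluons and for any topology. The proof uses the oscillation of the Feynman integrand to connect all large light-cone momenta to the external particles. The suppression by $S^{-1/2}$ for each exchanged quark then follows from the inequality (5.10). Glauber and other hidden regions are included without having to be identified.

In the abelian meson theory, the enhancement (1.1) and its multigluon generalizations therefore cancel. No transverse momentum cut-off is needed to achieve this. In the SU(2) theory, left-handed and vector single loop amplitudes differ only by a factor of two, and the diagrams described in 6.3 are logarithmically bounded.

We have not determined the power of the logarithm or bounded the sum over orders. The double logarithms are known to sum to a coupling-dependent power of $S$ [2, 3]. The extension to arbitrary boson self-interactions remains open.

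## Appendix A. Light-Cone Decomposition of the Trace

Let $\gamma^\pm=\gamma^0\pm\gamma^1$ and $P_\pm=\gamma^\mp\gamma^\pm/4$. The $P_\pm$ are complementary projectors that commute with $\gamma_\perp$, and

$$\gamma^-=P_+\gamma^-P_-,\qquad\gamma^+=P_-\gamma^+P_+,\qquad \not k=\tfrac12(a\gamma^-+b\gamma^+)-k_\perp\cdot\gamma_\perp .$$

We insert $1=P_++P_-$ at both ends of each quark line. A line with signs $(\sigma,\sigma')$ is defined as $P_\sigma\not k\,P_{-\sigma'}$. A vertex with signs $(\sigma,\sigma')$ is then $P_{-\sigma}\gamma^\mu P_{\sigma'}$. This gives the table in 3.4. The rule for boson lines follows from

$$\gamma^\mu\otimes\gamma_\mu=\tfrac12(\gamma^+\otimes\gamma^-+\gamma^-\otimes\gamma^+)-\gamma_\perp\otimes\gamma_\perp .$$

## Appendix B. Network Formulas

For a spanning subdiagram $H$, let $\pi_H=D^{-1}\prod_{j\notin H}\alpha_j$. The polynomial $D$ is the sum of these products over spanning trees. Since its coefficients are positive, each $\pi_H$ has size $\pi_H$. We use three standard formulas [13].

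1. A unit current from $x$ to $y$ gives, in line $j$, the current $\sum\pm\pi_H$. The sum is over trees whose path from $x$ to $y$ contains $j$.
2. The resistance between $x$ and $y$ is $R_{xy}=\sum\pi_H$. The sum is over two-tree forests that separate $x$ from $y$.
3. The Gaussian contraction of $k_j$ with $k_f$ is proportional to $\sum\pm\pi_H$. The sum is over connected $H$ with exactly one cycle, which contains $j$ and $f$.

In the third formula, removing any line $j'$ of the cycle leaves a tree, so $\pi_H\le1/\alpha_{j'}$. In the first, removing any line $j'$ of the path leaves a separating forest, so $\alpha_{j'}\pi_H\le R_{xy}$. Since also $\pi_H\le1$, we have $\pi_H\le(R_{xy}/\alpha_{j'})^{1/2}$.

The functions $R_p$ and $R_q$ are $R_{x_1x_2}$ and $R_{x_3x_4}$, while $R_\Delta$ is a linear combination of the six resistances between external vertices. Conversely, the triangle inequality for the energy of a flow bounds each of the six by a multiple of $R_p+R_q+R_\Delta$. Hence $|t|R_{xy}\lesssim R$. These estimates give (3.5). They also show that the exponent in $h$ has size $R$.

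## Appendix C. Self-Energies and the Range of the Scales

We use two standard results of renormalization theory [12, 18, 19].

(i) The scalar factor $F(z)$, $z=-k^2$, of a propagator with renormalized self-energy insertions is analytic off the negative axis. At angular distance $d$ from this axis,

$$|F(z)|\lesssim d^{-N}|z|^{-1}(1+|\ln|z||)^N .$$

The coefficient of $k^\mu k^\nu$ in a boson propagator obeys the same bound with $|z|^{-2}$.

(ii) Suppose that each $\alpha_j$ is cut off smoothly below $\Lambda^{-2}$. The renormalized diagram is the sum of the cut-off diagram, the cut-off diagrams obtained by contracting vertex parts, a contact term, and an error $O(\Lambda^{-1/2})$. The counterterm coefficients are bounded by powers of $\ln\Lambda$.

From (i) we obtain $w(\alpha)=(2\pi i)^{-1}\int dz\,e^{\alpha z}F(z)$. The contour consists of the rays $\arg z=\pm(\pi-d/4)$, joined by an arc of radius $1/|\alpha|$. The integral is analytic for $|\arg\alpha|<\pi/2-d/2$. By Cauchy's estimate, the rotated weight has size $d^{-N}(1+|\ln\alpha|)^N$. For a $k^\mu k^\nu$ term there is an extra factor $\alpha$.

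The error estimate in (ii) uses only finitely many derivatives of the integrand of (3.1). After rotation the exponent has negative real part, so the coefficient of the error is at most $(S/d)^N$. We may therefore take $\Lambda$ to be a fixed power of $S$. The contracted diagrams belong to the same class as $G$. This gives $\ell_j\lesssim\ln S$.

For the infra-red, we take absolute values in (3.1). By Appendix B, each momentum factor on line $j$ contributes $\lesssim(SR)^{1/2}e^{\ell_j}$. Apart from logarithms, a cell is then bounded by

$$(SR/d)^N\,e^{-c\,dR}\,\exp\int d\lambda\sum_\gamma\omega(\gamma),$$

where $\gamma$ runs over the components of $\{\ell_j>\lambda\}$.

If lines with $\ell_j\le\lambda$ separate $x_1$ from $x_2$, one of them carries a fixed fraction of a unit current, and so $R\gtrsim e^{-2\lambda}$. Let $\ell_0=\min_j\ell_j$. For $\ell_0<\lambda<-\frac12\ln R-O(1)$, it follows that $x_1$ and $x_2$ lie in one component, which is not all of $G$. By (3.3), this component has $\omega\le-1$.

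The cell is therefore bounded by $(S/d)^Ne^{\ell_0}$, times powers of $\ln S$ and $|\ell_0|$. For a sufficiently large constant $N'$, the cells with $\ell_0<-N'\ln S$ sum to $O(d^{-N})$. This justifies the restriction made in 3.2, including at $t=0$.
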